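\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\medskip\par}

\title{Strong comparison for semilinear equations:\\ integrable nonlinearities and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an ordered pair of $C^1$ sub- and super-solutions of $\Delta u+f(u)=0$ coincide near any contact point with non-zero gradient, as soon as $f\in L^1_{\loc}$. The condition on the gradient can be dropped if, near the level of contact, $f$ lies between two constants of the same sign, or if $f$ vanishes at this level at an almost linear rate. In particular, the strong comparison principle holds for every continuous $f$ without zeros. An example shows that the strong maximum principle at the zeros of $f$ does not imply strong comparison.
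\end{abstract}

\section{Introduction}

Consider the equation
\begin{equation}\label{eq}
\Delta u+f(u)=0
\end{equation}
in a domain $\Omega\subset\R^n$, $n\ge2$, where $f$ is a real valued Borel function. A continuous function $u$ is a \emph{sub-solution} if $f(u)\in L^1_{\loc}(\Omega)$ and $\Delta u+f(u)\ge0$ in the sense of distributions. It is a \emph{super-solution} if the opposite inequality holds. Given a sub-solution $u_1$ and a super-solution $u_2\ge u_1$, we call $x$ a \emph{contact point} if $u_1(x)=u_2(x)$. The strong comparison principle says that $u_1\equiv u_2$ whenever there is a contact point.

This principle is classical for Lipschitz $f$, and it can fail for H\"older continuous $f$, see \cite{GNN}. Comparison with a constant, that is, the strong maximum principle, is studied in \cite{V,PS}. Kozlov and Kuznetsov \cite{KK} found that no continuity of $f$ is needed if $u_1,u_2\in C^1$ have no critical points: it suffices that $f\in L^p_{\loc}$, $p>n$. Kozlov and Nazarov \cite{KN} extended this to $p>1$, which is the best result known to us.

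We reach the endpoint $p=1$ and, which takes most of the work, remove the assumption on the gradients at all levels of the following two types.

\begin{defin}
A number $t_0$ is an \emph{admissible level} if one of two conditions holds:

{\rm(i)} there are constants $0<b\le\beta$ such that $b\le f\le\beta$ near $t_0$, or $b\le-f\le\beta$ near $t_0$;

{\rm(ii)} $f(t_0)=0$ and, for $t$ near $t_0$,
$$
|f(t)|\le C|t-t_0|\log^\alpha\frac1{|t-t_0|},
$$
where $\alpha=3/2$ if $n\ge3$, and $\alpha$ is any number less than $2$ if $n=2$.
\end{defin}

Our main result is the following.

\begin{theorem}\label{T1}
Let $f\in L^1_{\loc}(\R)$, and let $u_1\le u_2$ be a sub- and a super-solution of \eqref{eq}. Suppose that at each contact point $x$ either the level $u_1(x)$ is admissible, or $u_1,u_2$ are of class $C^1$ near $x$ and $\nabla u_1(x)\ne0$. Then either $u_1<u_2$ in $\Omega$ or $u_1\equiv u_2$ in $\Omega$.
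\end{theorem}

Thus \cite[Theorem 1.1]{KN} holds for $p=1$. If all levels are admissible, nothing beyond continuity is required of $u_1$ and $u_2$. We single out two cases.

\begin{cor}\label{C1}
The strong comparison principle holds for all continuous sub- and super-solutions if

{\rm(a)} $f$ is continuous and satisfies {\rm(ii)} at each of its zeros $t_0$ (for instance, $f(t)=O(|t-t_0|)$), or

{\rm(b)} $f$ has constant sign, and $f$ and $1/f$ are locally bounded.
\end{cor}

So, for continuous $f$, the classical Lipschitz condition is needed only at the zeros of $f$, and only pointwise.

\begin{rem}
If $f(t)=-|t|\log^\alpha(1/|t|)$ near $0$ and $\alpha>2$, then the primitive $F(t)=\int_0^tf$ satisfies $\int_0|F|^{-1/2}dt<\infty$. Hence there is a local solution $u(x_1)$ which is zero for $x_1\le0$ and positive for $x_1>0$, cf.\ \cite{V}. The threshold $2$ in {\rm(ii)} is therefore sharp in the plane, and in no dimension can {\rm(ii)} be replaced by a H\"older condition. We do not know what happens for $3/2<\alpha\le2$ if $n\ge3$, or for $\alpha=2$ if $n=2$.
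\end{rem}

In this example, as in that of \cite{GNN}, one of the two functions is constant. It is natural to ask whether, for continuous $f$, the failure of the strong maximum principle is the only obstruction to strong comparison. The answer is negative.

\begin{theorem}\label{T2}
There is an odd continuous function $f$, locally Lipschitz on $\R\setminus\{0\}$, such that for every $n\ge2$:

{\rm(a)} the strong comparison principle holds whenever $u_1$ or $u_2$ is constant;

{\rm(b)} in some ball there are two different ordered solutions of \eqref{eq} which coincide on a non-empty open set.
\end{theorem}

In \cite{KK,KN} the partial hodograph transform leads to a linear inequality with drift $f$. We use a conservative form of this transform, in which $f$ cancels. For $n=2$ this form is known in water wave theory \cite{CS,VZ}. At critical points we blow up and obtain a positive solution of the linearized equation. This strategy comes from the maximum principles of Simon \cite{S} and Ilmanen \cite{I} for singular minimal hypersurfaces. The comparison of such a solution with the modulus of the gradient is related to the stability inequality of Sternberg and Zumbrun \cite{SZ}. Positivity of $f$ was used by Damascelli and Sciunzi \cite{DS} to obtain weighted Poincar\'e inequalities and comparison across critical points for the $p$-Laplacian; see also \cite{Le}. In these works $f$ is locally Lipschitz.

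We write $x=(x',x_n)$ and $D_i=\partial/\partial x_i$. The ball of radius $r$ with center $x$ is $B_r(x)$, and $B_r=B_r(0)$. Standard facts on linear elliptic equations are taken from \cite{GT}. We shall use the symmetry
\begin{equation}\label{sym}
(u_1,\,u_2,\,f(t))\mapsto(-u_2,\,-u_1,\,-f(-t)).
\end{equation}

\section{Non-critical points and the linearized equation}

\subsection{The hodograph transform in conservative form}

Let $f\in L^1_{\loc}(\R)$ and let $F$ be its primitive. Suppose that $u\in C^1$ and $D_nu>0$ in a cylinder parallel to the $x_n$-axis. The map $x\mapsto(x',u(x))$ is a diffeomorphism onto an open set $Q$, on which we define $h$ by $u(x',h(x',t))=t$. Put $J(\xi)=(1+|\xi'|^2)/(2\xi_n)$ for $\xi_n>0$. The Hessian of $J$ is positive definite:
\begin{equation}\label{hess}
D^2J(\xi)\eta\cdot\eta=\frac1{\xi_n}\Big(\Big|\eta'-\frac{\xi'}{\xi_n}\eta_n\Big|^2+\frac{\eta_n^2}{\xi_n^2}\Big).
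\end{equation}

\begin{lemma}\label{Lhod}
If $u$ is a sub-solution, then for all $0\le\chi\in C^1_0(Q)$
$$
\int_Q\nabla J(\nabla h)\cdot\nabla\chi\,dx'dt\ge\int_QF(t)D_t\chi\,dx'dt.
$$
For a super-solution the inequality is reversed.
\end{lemma}

\begin{proof}
The distribution $\Delta u+f(u)$ has a sign, so $\Delta u$ is a locally finite measure. The identity
$$
D_nu\,\Delta u=\dv\big(D_nu\,\nabla u-\tfrac12|\nabla u|^2e_n\big)
$$
holds for the mollifications of $u$. It passes to the limit, because the gradients converge locally uniformly and the Laplacians converge weakly as measures. Also, $f(u)D_nu=D_nF(u)$. Hence, for a sub-solution, the continuous field
$$
S=D_nu\,\nabla u+\big(F(u)-\tfrac12|\nabla u|^2\big)e_n
$$
satisfies $\dv S\ge0$. Testing with $\chi(x',u(x))$ gives
$$
\int\Big[\nabla'u\cdot\nabla'\chi+\big(\tfrac12|\nabla u|^2+F(u)\big)D_t\chi\Big]D_nu\,dx\le0.
$$
It remains to note that $D_nu\,dx=dx'dt$ and $(\nabla'u,\frac12|\nabla u|^2)=-\nabla J(\nabla h)$.
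\end{proof}

\begin{lemma}\label{Lreg}
Let $f\in L^1_{\loc}(\R)$, and let $u_1\le u_2$ be a sub- and a super-solution of class $C^1$ near a contact point $x^0$. If $\nabla u_1(x^0)\ne0$, then $u_1=u_2$ near $x^0$.
\end{lemma}

\begin{proof}
The two gradients agree at $x^0$, so after a rotation $D_nu_1,D_nu_2>0$ nearby. The transforms $h_1,h_2$ are defined in a ball centered at the image of $x^0$. The function $\phi=h_1-h_2$ is non-negative and vanishes at the center. When the inequalities of Lemma \ref{Lhod} are subtracted, $F$ disappears:
\begin{equation}\label{lin}
\dv(a\nabla\phi)\le0,\qquad a=\int_0^1D^2J\big(s\nabla h_1+(1-s)\nabla h_2\big)\,ds.
\end{equation}
By \eqref{hess}, $a$ is bounded and uniformly elliptic. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\phi=0$ near the center.
\end{proof}

\subsection{Limits of differences of solutions}

The next lemma provides a form of the linearized equation which does not contain $f$.

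\begin{lemma}\label{Llim}
Let $v_j\le\tilde v_j$ be $C^1$ functions in domains exhausting $\R^n$. Suppose that both solve $\Delta v+f_j(v)=0$ outside their critical sets, where $f_j\in L^1_{\loc}$. Let $v_j\to U$ and $\tilde v_j\to\tilde U$ in $C^1_{\loc}(\R^n)$, with $U\in W^{2,2}_{\loc}$. Put $w_j=\tilde v_j-v_j$ and assume that
$$
0<w_j(x^0)\to0,\qquad\nabla U(x^0)\ne0.
$$
Let $G$ be the component of $\{\nabla U\ne0\}$ containing $x^0$. Then a subsequence of $w_j/w_j(x^0)$ converges locally uniformly in $G$ to a positive function $W\in C(G)\cap W^{1,2}_{\loc}(G)$, and
\begin{equation}\label{jac}
\dv\big(D_iU\,\nabla W-W\,\nabla D_iU\big)=0\quad\mbox{in }G,\qquad i=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
Let $x^*\in G$ and $U(x^*)=\tilde U(x^*)$. Choose any coordinates in which $D_nU(x^*)>0$. For large $j$ the transforms $h_j,\tilde h_j$ of $v_j,\tilde v_j$ are defined in a fixed ball and converge there in $C^1$. The functions $\phi_j=h_j-\tilde h_j\ge0$ satisfy \eqref{lin} with equality, and the matrices $a_j$ are bounded and elliptic uniformly in $j$. Since $\phi_j\to0$ at the center, the Harnack inequality gives $U=\tilde U$ near $x^*$. By connectedness $U=\tilde U$ in $G$, so this construction applies at every $x^*\in G$.

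By the mean value theorem, uniformly near $x^*$,
$$
w_j(x)=(D_nU(x)+o(1))\,\phi_j(x',v_j(x)).
$$
A chain of Harnack inequalities now bounds $w_j/w_j(x^0)$ between two positive constants on each compact subset of $G$, for large $j$. By the De Giorgi and Caccioppoli estimates, a subsequence of $\phi_j/w_j(x^0)$ converges locally uniformly and weakly in $W^{1,2}_{\loc}$. Its limit $\phi$ solves $\dv(D^2J(\nabla h)\nabla\phi)=0$, where $h$ is the transform of $U$. A diagonal argument produces $W$, and $W(x)=D_nU(x)\,\phi(x',U(x))$ near $x^*$.

By \eqref{hess}, in the variables $x$ the equation for $\phi$ reads
$$
\dv\big((D_nU)^2\,\nabla(W/D_nU)\big)=0,
$$
which is \eqref{jac} for $i=n$. Any direction $e$ with $e\cdot\nabla U(x^*)>0$ can serve as $e_n$. These directions span $\R^n$, and \eqref{jac} follows by linearity.
\end{proof}

\subsection{A Liouville type lemma}

\begin{lemma}\label{Lliou}
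Let $U$, $G$, $W$ be as in Lemma \ref{Llim}, and put $z=|\nabla U|$.

{\rm(a)} If $U$ is a harmonic polynomial, then $G=\{z>0\}$, the function $W$ is harmonic in $G$, and there is no open cone in which $W(x)\to\infty$ as $x\to\infty$.

{\rm(b)} Let $-\Delta U\ge m>0$ and $z\le C(1+|x|)^{5/4}$ in $\R^n$. Then there is no $c>0$ such that
\begin{equation}\label{grow}
W\ge c|x|^{1/4}z\quad\mbox{for all large $x\in G$ with }\ z(x)\ge\frac{m|x|}{8n}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Equation \eqref{jac} becomes $D_iU\,\Delta W=0$. The critical set of a non-constant harmonic polynomial is an algebraic set of dimension at most $n-2$. It is therefore polar and does not separate $\R^n$. Thus $W$ extends to a positive superharmonic function in $\R^n$, whose means over $B_R$ stay bounded as $R\to\infty$.

(b) Put $\varphi=W/z$ and $\nu=\nabla U/z$. Let $g\ge0$ be a bounded $W^{1,2}$ function with compact support in $G$. We test \eqref{jac} with $\nu_ig$ and sum over $i$. Since $\sum\nu_i\nabla\nu_i=0$, this gives
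$$
\int z^2\nabla\varphi\cdot\nabla g=\int Wz|\nabla\nu|^2g\ge0.
$$
Let $q=10n$ and $\psi=(1+\varphi)^{-q}$. Take $g=(1+\varphi)^{-2q-1}\eta^2$, where $\eta\in W^{1,2}$ is bounded and has compact support in $G$. Then
$$
(2q+1)\int z^2\eta^2|\nabla\psi|^2\le-2q\int z^2\eta\psi\,\nabla\psi\cdot\nabla\eta.
$$
Hence $\|z\eta\nabla\psi\|\le\|z\psi\nabla\eta\|$, with norms in $L^2(G)$. On the other hand,
$$
m\|\psi\eta\|^2\le-\int(\psi\eta)^2\Delta U=2\int\psi\eta\,\nabla U\cdot\nabla(\psi\eta)\le2\|\psi\eta\|\,\|z\nabla(\psi\eta)\|.
$$
Therefore
\begin{equation}\label{hardy}
m\|\psi\eta\|\le4\|z\psi\nabla\eta\|.
\end{equation}

This inequality extends to all Lipschitz $\eta$ with compact support in $\R^n$. Indeed, $z=0$ on $\partial G$, so we may apply it to $\eta\theta_s$ with $\theta_s=\min\{(z/s-1)_+,1\}$. Here $\psi\le1$, and $z|\nabla\theta_s|\le2|\nabla z|\mathbf 1_{\{s<z<2s\}}\to0$ in $L^2_{\loc}(\R^n)$ as $s\to0$. Since $z(1+|x|)^{-n-1}\in L^2(\R^n)$, a cut-off at infinity allows us to take $\eta=(R+|x|)^{-n}$, $R\ge1$.

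Let $E_R=\{x\in G:\ z>m(R+|x|)/(8n)\}$. In $G\setminus E_R$ we have $4z|\nabla\eta|\le m\eta/2$. So \eqref{hardy} yields
$$
cR^{-n}\le\frac m2\|\psi\eta\|\le4\|z\psi\nabla\eta\|_{L^2(E_R)}\le C\sup_{E_R}\psi,
$$
with constants independent of $R$. For large $R$, the growth bound on $z$ gives $|x|\ge cR^{4/5}$ on $E_R$. If \eqref{grow} held, we would have $\psi\le CR^{-q/5}=CR^{-2n}$ on $E_R$, a contradiction.
\end{proof}

\section{Critical points}

\subsection{Intermediate solutions}

Let $b\le f\le\beta$ on an open interval $I$; for the moment $b$ may have any sign. We call a function $v$ with values in $I$ a \emph{relaxed solution} if $b\le-\Delta v\le\beta$ and \eqref{eq} holds in $\{\nabla v\ne0\}$. Such a function lies in $W^{2,p}_{\loc}$ for all $p<\infty$, and $\Delta v=0$ a.e.\ on its critical set. Thus $|\Delta v|\le|f(v)|$ a.e., and $v$ is a true solution if $b>0$. Lemmas \ref{Lreg} and \ref{Llim} apply to relaxed solutions. We need the following variant of the method of sub- and super-solutions.

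\begin{lemma}\label{Lins}
Let $B$ be a ball, and let $u_1\le u_2$ be continuous on $\overline B$ with values in $I$. Let $u_1$ be a sub-solution or a relaxed solution, and let $u_2$ be a super-solution or a relaxed solution. If $g$ is continuous and $u_1\le g\le u_2$ on $\partial B$, then there is a relaxed solution $v\in C(\overline B)$ with $u_1\le v\le u_2$ in $B$ and $v=g$ on $\partial B$.

If $g\in W^{2,p}(B)$, $n<p<\infty$, then $v\in W^{2,p}(B)$. If $f$ is continuous and $u_1,u_2$ are a sub- and a super-solution, then $v$ is a true solution.
\end{lemma}

\begin{proof}
Put $\zeta_i=f(u_i)$ if $u_i$ is given as a sub- or super-solution, and $\zeta_i=-\Delta u_i$ otherwise. Redefine $f$ as $b$ outside $I$, and let $f_k$ be its mollifications. Set
$$
\gamma_k(x,t)=(1-\theta_1-\theta_2)f_k(t)+\theta_1\zeta_1(x)+\theta_2\zeta_2(x),
$$
where $\theta_1=\min\{k(u_1(x)-t)_+,1\}$ and $\theta_2=\min\{k(t-u_2(x))_+,1\}$. This function is continuous in $t$ and takes values in $[b,\beta]$. By the Schauder fixed point theorem, there is $v_k$ with $-\Delta v_k=\gamma_k(x,v_k)$ in $B$ and $v_k=g$ on $\partial B$.

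The function $u_1-v_k$ is subharmonic where it exceeds $1/k$, so $v_k\ge u_1-1/k$. Likewise $v_k\le u_2+1/k$. The differences between $v_k$ and the harmonic extension of $g$ are bounded in every $W^{2,p}(B)$. So a subsequence converges in $C(\overline B)\cap C^1_{\loc}(B)$ to a function $v$ with the required bounds, boundary values and regularity.

If $K\subset\{\nabla v\ne0\}$ is compact, a change of variables gives $\|\phi(v_k)\|_{L^1(K)}\le C\|\phi\|_{L^1(\R)}$ for all $\phi$ and all large $k$, and the same holds for $v$. Approximating $f$ in $L^1_{\loc}$ by continuous functions, we get $f_k(v_k)\to f(v)$ in $L^1(K)$. Moreover, $\theta_i\cdot(\zeta_i-f(v))\to0$ a.e.\ in $K$. Indeed, the first factor is eventually zero where $v\ne u_i$, and the second vanishes a.e.\ where $v=u_i$. Thus $v$ is a relaxed solution. Under the last assumptions of the lemma, $\gamma_k(x,v_k)\to f(v)$ everywhere.
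\end{proof}

\subsection{Nonlinearities of constant sign}

In this subsection $0<b\le f\le\beta$. For a solution $v$ defined near the origin, put
$$
\omega(y,s)=\max_{|x-y|\le s}|\nabla v(x)-\nabla v(y)|.
$$
The divergence theorem gives
\begin{equation}\label{nondeg}
\omega(y,s)\ge bs/n.
\end{equation}

\begin{lemma}\label{Lbmo}
There are $C_1=C_1(n,b,\beta)$ and $r_0>0$, the latter depending on $v$, such that for $T\ge1$ and $|y|+Ts\le r_0$
\begin{equation}\label{hol}
|\nabla v(x)-\nabla v(\hat x)|\le C_1T^{3/4}\,\omega(y,s)\Big(\frac{|x-\hat x|}s\Big)^{1/2},\qquad x,\hat x\in B_{Ts}(y).
\end{equation}
\end{lemma}

\begin{proof}
Write $v$ as a Newtonian potential plus a harmonic function. For small $r_0$, the Calder\'on--Zygmund estimate bounds the BMO seminorm of $D^2v$ in $B_{r_0}$ by $C(n)\beta$. Let $A_r$ be the mean of $D^2v$ over $B_r(y)$. The John--Nirenberg and Morrey inequalities give
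$$
|\nabla v(x)-\nabla v(\hat x)-A_r(x-\hat x)|\le C\beta r^{1/2}|x-\hat x|^{1/2}\quad\mbox{in }B_r(y).
$$
For $r=s$ this and \eqref{nondeg} imply $|A_s|+\beta\le C\omega(y,s)/s$. Now take $r=Ts$ and use $|A_{Ts}-A_s|\le C\beta(1+\log T)$.
\end{proof}

Suppose that $\nabla v(0)=0$. For a non-critical point $y$ with $|y|\le r_0/4$, let $\rho(y)$ be the largest $s$ such that $\omega(y,s)\le|\nabla v(y)|/2$. Equality holds for $s=\rho(y)$, we have $0<\rho(y)<|y|$, and $\rho$ is upper semicontinuous. Put $\delta=b/(16n)$.

\begin{lemma}\label{Lgap}
There is $\varepsilon_0=\varepsilon_0(n,b,\beta)>0$ with the following property. Let $v\le\tilde v$ be solutions near $0$ with $v(0)=\tilde v(0)$ and $\nabla v(0)=0$. Put
$$
K=\{y:\ |y|\le r_0/4,\ \ |\nabla v(y)|\ge\delta|y|,\ \ v(y)<\tilde v(y)\}.
$$
Then $\tilde v(y)-v(y)\ge\varepsilon_0\,\rho(y)|\nabla v(y)|$ for all $y\in K$ sufficiently close to $0$.
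\end{lemma}

\begin{proof}
Suppose not. Then for each $j$ there are a nonlinearity and a pair $v,\tilde v$ for which the inequality with $\varepsilon_0=1/j$ fails at points $\bar y\in K$ arbitrarily close to $0$. Fix $j$ and consider on $K$ the function
$$
\Phi=\frac{\tilde v-v}{|\nabla v|\,\rho^{1/2}}.
$$
By Lemma \ref{Lreg}, the sets $K\setminus B_r$, $r>0$, are compact. On each of them $\Phi$ is lower semicontinuous and has a positive lower bound. Let $y_j$ minimize $\Phi$ on the compact set $K\cap\{\rho\ge\rho(\bar y)\}$. Then
$$
\Phi(y_j)\le\rho(\bar y)^{1/2}/j\le\rho(y_j)^{1/2}/j.
$$
The first inequality shows that $y_j\to0$ as $\bar y\to0$. We choose $\bar y$ so that $|y_j|\le r_0/(8j)$.

Put $\rho_j=\rho(y_j)$, $z_j=|\nabla v(y_j)|$ and $\mu_j=\rho_j/z_j$. By \eqref{nondeg}, $\mu_j\le n/(2b)$. In $B_j$ define
$$
U_j(x)=\frac{v(y_j+\rho_jx)-v(y_j)}{\rho_jz_j},\qquad
\tilde U_j(x)=\frac{\tilde v(y_j+\rho_jx)-v(y_j)}{\rho_jz_j}.
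$$
These functions solve one equation of the form \eqref{eq}, with a nonlinearity between $b\mu_j$ and $\beta\mu_j$. We have $|\nabla U_j(0)|=1$ and $\max_{\overline B_1}|\nabla U_j-\nabla U_j(0)|=1/2$. By \eqref{hol},
\begin{equation}\label{hol2}
|\nabla U_j(x)-\nabla U_j(\hat x)|\le C_1T^{3/4}|x-\hat x|^{1/2}\quad\mbox{in }B_T,\quad1\le T\le j.
\end{equation}
The difference $\tilde U_j-U_j$ is non-negative, has a uniformly bounded Laplacian, and its value at $0$ lies in $(0,1/j]$. By the Harnack inequality and interior estimates, it is bounded in $C^{1,1/2}_{\loc}$.

Along a subsequence, $\mu_j\to\mu$ and Lemma \ref{Llim} applies with $x^0=0$. We obtain $U$, $G$, $W$ such that $b\mu\le-\Delta U\le\beta\mu$, the gradient $\nabla U$ is not constant, and $z=|\nabla U|\le C(1+|x|)^{5/4}$.

Fix $\kappa>\delta\mu$. Take $x\in G$ with $z(x)\ge\kappa|x|$ and $|x|$ large in terms of $\kappa$, and put $y=y_j+\rho_jx$. For large $j$,
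$$
\delta|y|\le z_j(1+\delta\mu_j|x|)<z_j|\nabla U_j(x)|=|\nabla v(y)|.
$$
Since $W(x)>0$, it follows that $y\in K$. Further, \eqref{hol2} with $T=2|x|$ gives $\rho(y)\ge c|x|^{1/2}\rho_j\ge\rho_j$, where $c=c(\kappa,C_1)>0$. Hence $\Phi(y)\ge\Phi(y_j)$, and in the limit
$$
W(x)\ge c^{1/2}|x|^{1/4}z(x).
$$
If $\mu>0$, we take $\kappa=2\delta\mu$ and contradict Lemma \ref{Lliou}(b) with $m=b\mu$. If $\mu=0$, then $U$ is a harmonic polynomial of degree exactly two. For small $\kappa$ we have $z\ge\kappa|x|$ in the far part of an open cone, and this contradicts Lemma \ref{Lliou}(a).
\end{proof}

The constant $\varepsilon_0$ does not depend on the pair. We exploit this by inserting many solutions between two given ones.

\begin{lemma}\label{Lsign}
Let $u_1\le u_2$ be a sub- and a super-solution. If $x^0$ is a contact point whose level satisfies {\rm(i)}, then $u_1=u_2$ near $x^0$.
\end{lemma}

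\begin{proof}
By \eqref{sym} we may assume $0<b\le f\le\beta$ on an interval $I\ni u_1(x^0)$. Suppose the claim is false. Then there is a small ball centered at $x^0$, on whose closure $u_1,u_2$ take values in $I$, and on whose boundary $u_1\not\equiv u_2$. Two applications of Lemma \ref{Lins} give solutions $v\le\tilde v$ in this ball, lying between $u_1$ and $u_2$, with boundary values $u_1$ and $u_2$ respectively. They touch at $x^0$ and are not identical. So there is a ball $B\subset\{v<\tilde v\}$ whose boundary contains an interior contact point of $v$ and $\tilde v$. We move this point to the origin. By Lemma \ref{Lreg}, $\nabla v(0)=0$.

Fix a ball $B_R$ whose closure lies in the open domain of $v,\tilde v$, and fix an integer $k$. By Lemma \ref{Lins} we find successively solutions
$$
v=v_0\le v_1\le\dots\le v_k=\tilde v\ \mbox{ in }B_R,\qquad v_i=v+\frac ik(\tilde v-v)\ \mbox{ on }\partial B_R.
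$$
They belong to $W^{2,p}(B_R)\subset C^1(\overline B_R)$, $p>n$. All of them have the same value and zero gradient at $0$. We claim that, for $i<k$,
\begin{equation}\label{strict}
v_i<v_{i+1}\quad\mbox{in }B\cap B_R\cap\{\nabla v_i\ne0\}.
\end{equation}

Let $G$ be a component of $B_R\cap\{\nabla v_i\ne0\}$ which meets $B$. At any contact point of $v,\tilde v$ in $\overline B_R$ we have $\nabla v=\nabla v_i$, since $v\le v_i\le\tilde v$. By Lemma \ref{Lreg}, it follows that $v<\tilde v$ in $G$, and also at those points of $\partial G$ where $\nabla v_i\ne0$. Such a point $x^*\in\partial G$ exists. Otherwise $\nabla v_i\in W^{1,p}_0(G)$ and $\int_G\Delta v_i=0$, contrary to $-\Delta v_i\ge b$. Necessarily $x^*\in\partial B_R$, so $v_i(x^*)<v_{i+1}(x^*)$. Thus $v_i<v_{i+1}$ somewhere in $G$, and by Lemma \ref{Lreg} everywhere in $G$. This proves \eqref{strict}.

Let $r$ be small, depending on $k$, and choose $y^0$ with $B_{r/2}(y^0)\subset B\cap B_r$. Let $Z_i$ be the maximum of $|\nabla v_i|$ over $\overline B_{r/4}(y^0)$, attained at $x^i$. By \eqref{nondeg}, $Z_i\ge2\delta r$. By \eqref{hol} with $s=r/4$ and $T=2$, there is $\kappa=\kappa(n,b,\beta)\in(0,1/8)$ such that
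$$
|\nabla v_i(x)-\nabla v_i(\hat x)|\le Z_i/4\quad\mbox{for }x,\hat x\in B_{r/2}(y^0),\ |x-\hat x|\le\kappa r.
$$
So in $B_{\kappa r}(x^i)$ we have $|\nabla v_i|\ge\delta r$, and the function $\rho$ associated with $v_i$ is at least $\kappa r$. By \eqref{strict} and Lemma \ref{Lgap}, $v_{i+1}-v_i\ge\varepsilon_0\delta\kappa r^2$ in this ball. Summing over $i$, we get
$$
\frac1{|B_r|}\int_{B_r}(\tilde v-v)\ge k\,\varepsilon_0\delta\kappa^{n+1}r^2.
$$
But $\tilde v-v-\beta|x|^2/(2n)$ is superharmonic and vanishes at $0$, so the left-hand side is at most $\beta r^2/(2n)$. For large $k$ this is a contradiction.
\end{proof}

\subsection{Zeros of the nonlinearity}

Let $\alpha$ be as in (ii). We may assume $\alpha\ge3/2$.

\begin{lemma}\label{Lucp}
Let $v$ be a real $C^1$ function with $v(0)=0$ and $|\Delta v|\le C|v|\log^\alpha(1/|v|)$ near $0$. Then either $v\equiv0$ near $0$, or
\begin{equation}\label{exp}
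v=H+O(|x|^{k+1}),\qquad\nabla v=\nabla H+O(|x|^k),
\end{equation}
where $H\not\equiv0$ is a homogeneous harmonic polynomial of degree $k\ge1$.
\end{lemma}

\begin{proof}
Let $k\ge1$ be the supremum of those $\gamma$ for which $v=O(|x|^\gamma)$. Suppose first that $k<\infty$, and take a non-integer $\gamma\in(k+1,k+2)$. Then $\Delta v=O(|x|^{\gamma-2})$. By the standard expansion of the Newtonian potential (see \cite{CF}), there is a harmonic polynomial $Q$ with $v-Q=O(|x|^\gamma)$ and $\nabla(v-Q)=O(|x|^{\gamma-1})$. The lowest homogeneous part of $Q$ must have degree $k$, which gives \eqref{exp}.

Let $k=\infty$. We use the Carleman estimate \cite[Lemma 3.15]{BK}. There is an increasing weight $\sigma=\sigma(|x|)$, with $|x|/C_0\le\sigma\le C_0|x|$, such that
$$
\tau^3\int\sigma^{-1-2\tau}\phi^2\le C\int\sigma^{2-2\tau}|\Delta\phi|^2,\qquad\phi\in C_0^\infty(B_1\setminus\{0\}),\quad\tau\ge\tau_0.
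$$
Since $v$ vanishes to infinite order, interior estimates allow us to take $\phi=\chi v$, where $\chi\in C_0^\infty(B_{2R})$ is a standard cut-off equal to $1$ in $B_R$, and $R$ is small. Considering the sets $|v|\ge\sigma^{2\tau}$ and $|v|<\sigma^{2\tau}$ separately, we find
$$
|\Delta v|^2\le C\big(\tau\log(1/\sigma)\big)^{2\alpha}v^2+C\sigma^{2\tau}.
$$
The first term is absorbed by the left-hand side provided $\tau^{2\alpha-3}R^3\log^{2\alpha}(1/R)$ is small. In that case $\int_{B_R}\sigma^{-2\tau}v^2\le CR^{-4}\sigma(R)^{-2\tau}$, and hence
$$
\int_{B_{R/(2C_0^2)}}v^2\le CR^{-4}4^{-\tau}.
$$
If $\alpha=3/2$, we fix a small $R$ and let $\tau\to\infty$; thus $v\equiv0$ near $0$. If $n=2$ and $\alpha<2$, we can take $\tau=1/R$. As $v$ is Lipschitz, this gives
\begin{equation}\label{flat}
\sup_{B_r}|v|\le e^{-c/r}\quad\mbox{for small }r.
\end{equation}
In Subsection \ref{plane} we show that \eqref{flat} forces $v\equiv0$ near $0$.
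\end{proof}

\begin{lemma}\label{Lzero}
Let $u_1\le u_2$ be a sub- and a super-solution, and let $u_1<u_2$ in a ball $B$. Then $\partial B\cap\Omega$ contains no contact point whose level satisfies {\rm(ii)}.
\end{lemma}

\begin{proof}
Suppose that there is such a point. We may assume that it is the origin and that its level is $0$. In a small ball around $0$, Lemma \ref{Lins} gives a relaxed solution $v$ between $u_1$ and $u_2$, and Lemma \ref{Lucp} applies to it. Choose a unit vector $e$ pointing into $B$, with $\nabla H(e)\ne0$ if \eqref{exp} holds. Then choose a small $r_1$ such that $r_1e\in B$ and either $v\equiv0$ in $\overline B_{r_1}$, or $\nabla v(re)\ne0$ for $0<r\le r_1$.

By \eqref{sym} we may assume that $v(r_1e)<u_2(r_1e)$. Let $\tilde v$ be a relaxed solution in $B_{r_1}$ with $v\le\tilde v\le u_2$ and $\tilde v=u_2$ on $\partial B_{r_1}$. Put $w=\tilde v-v$.

A non-zero homogeneous harmonic polynomial of positive degree changes sign. Therefore, if $v\equiv0$, Lemma \ref{Lucp} shows that the zero set of $\tilde v\ge0$ is open. Then $\tilde v\equiv0$, contrary to $w(r_1e)>0$.

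So \eqref{exp} holds for $v$. It holds for $\tilde v$ with the same $H$, since otherwise the leading term of $w\ge0$ would change sign. In particular, $w(re)/r\to0$ as $r\to0$. By Lemma \ref{Lreg}, $w(re)>0$ for $0<r\le r_1$. Hence there are $r_j\to0$ such that
$$
w(re)/r\ge w(r_je)/r_j\quad\mbox{for }r_j\le r\le r_1.
$$
We apply Lemma \ref{Llim} to $r_j^{-k}v(r_jx)$ and $r_j^{-k}\tilde v(r_jx)$, with $U=H$ and $x^0=e$. The limit satisfies $W(Re)\ge R$ for $R\ge1$. It is positive and harmonic in the balls $B_{cR}(Re)$, for some $c>0$. By the Harnack inequality, $W\to\infty$ in an open cone. This contradicts Lemma \ref{Lliou}(a).
\end{proof}

\subsection{Unique continuation in the plane}\label{plane}

Here we finish the proof of Lemma \ref{Lucp} for $n=2$. We use the following result of Logunov, Malinnikova, Nadirashvili and Nazarov \cite[Corollary 2.3]{LMNN}. Let $u$ be a real solution of $\Delta u+Vu=0$ in $B_1\subset\R^2$, where $V$ is real, $|V|\le A$ and $A>4$. If $\sup_{B_1}|u|\le e^N\sup_{B_{1/2}}|u|$, then
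\begin{equation}\label{landis}
\sup_{B_r}|u|\ge r^{C(\Lambda+N)}\sup_{B_1}|u|\quad\mbox{for }r\le1/4,\qquad\Lambda=\sqrt{A\log A},
\end{equation}
with an absolute constant $C$.

After a dilation, $v$ satisfies its differential inequality and $|v|\le1/2$ in $B_1$. Suppose that $v\not\equiv0$ in $B_{1/2}$. For large $L$, put $V=-\Delta v/v$ on $B_1\cap\{|v|>e^{-L}\}$ and $V=0$ elsewhere. Then $|V|\le A:=CL^\alpha$, and $g=(\Delta v+Vv)\mathbf 1_{B_1}$ satisfies $|g|\le Ae^{-L}$. Since $\alpha<2$, we have $\Lambda\log L=o(L)$.

To remove $g$, consider the operators
$$
{\cal H}_s=-\Delta-V-s\mathbf 1_{B_{10}\setminus B_1},\qquad0\le s\le1,
$$
in $B_{10}$ with the Dirichlet condition. Their eigenvalues $\lambda_i(s)$ are Lipschitz and non-increasing in $s$. For a.e.\ $s$ we have $\lambda_i'(s)=-\int_{B_{10}\setminus B_1}\phi^2$ with some real normalized eigenfunction $\phi$.

If $|\lambda_i(s)|\le1$, this integral is at least $e^{-C\Lambda}$. Indeed, we may suppose that $\int_{B_1}\phi^2\ge1/2$, and we have $\sup|\phi|\le C\|\Delta\phi\|_{L^2}\le CA$. So \eqref{landis}, rescaled to $B_6(y)$ with $|y|=2$, applies with $N\le C\log A$. It gives $\sup_{B_{1/2}(y)}|\phi|\ge e^{-C\Lambda}$, and the local maximum estimate turns this into an $L^2$ bound on $B_1(y)$.

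Consequently, for $0<\varepsilon\le1$ the set $\{s:|\lambda_i(s)|\le\varepsilon\}$ has length at most $2\varepsilon e^{C\Lambda}$. Since $\lambda_i(s)\ge ci-A-1$, at most $CA$ of these sets are non-empty. So $\|{\cal H}_s^{-1}\|\le e^{C\Lambda}$ for some $s$. The function $v_0={\cal H}_s^{-1}g$ then satisfies
$$
\sup|v_0|\le C\|\Delta v_0\|_{L^2}\le e^{C\Lambda-L}\le e^{-L/2},
$$
and $u=v+v_0$ solves $\Delta u+Vu=0$ in $B_1$. For this $u$ the number $N$ stays bounded as $L\to\infty$. Taking $r=1/L$ in \eqref{landis} and \eqref{flat}, we obtain
$$
e^{-C\Lambda\log L}\le e^{-cL}+e^{-L/2},
$$
which is false for large $L$. Hence $v\equiv0$ in $B_{1/2}$. \hfill$\square$

\section{The comparison theorem and the counterexample}

\subsection{Proof of Theorem \protect\ref{T1}}

Suppose that the contact set is neither empty nor all of $\Omega$. Then some ball contained in $\{u_1<u_2\}$ has a contact point $x\in\Omega$ on its boundary. By Lemmas \ref{Lsign} and \ref{Lzero}, the level $u_1(x)$ is not admissible. The other alternative in the hypothesis is excluded by Lemma \ref{Lreg}. This proves the theorem. Corollary \ref{C1} follows, since in both of its cases every level is admissible. \hfill$\square$

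\subsection{Proof of Theorem \protect\ref{T2}}

{\bf The nonlinearity.} All indices below are at least $k_0$, where $k_0$ is large. Put
$$
a_k=k^{-32},\qquad d_k=k^{-2},\qquad s_k=\int_{-a_{k+1}}^{a_k}|t|^{3/4}dt\asymp k^{-56},\qquad m_k=\sum_{j\ge k}s_j\asymp k^{-55}.
$$
The intervals $I_k=\{t:|t-a_k|<k^{-40}\}$ are disjoint. Let $F_0(t)=-|t|^{3/2}/2$ and $\chi(s)=(1-s^2)_+^2$, and define
$$
F(t)=F_0(t)+\sum_k\big(m_k-F_0(t)\big)\,\chi\big(k^{40}(|t|-a_k)\big),\qquad f=F'.
$$
On $I_k$ we have $|f|\le Ck^{-8}$ and $F_0\le F\le m_k=F(a_k)$. Thus $f$ is odd, continuous and locally Lipschitz outside $0$, and $f(\pm a_k)=0$. Every non-zero level is admissible.

Put $t_k=a_k-k^{-46}$. For $t=a_k-sk^{-40}$, $0\le s\le1$, we have $m_k-F(t)=(m_k-F_0(t))s^2(2-s^2)$. On $I_k$, $m_k-F_0\asymp k^{-48}$ and $|F_0'|\le Ck^{-16}$. It follows that $f(t_k)>0$ and
\begin{equation}\label{flank}
m_k-F(t_k)=O(k^{-4}s_k),\qquad F(t_k)-F(t)\ge ck^{-14}(t_k-t)\quad\mbox{for }t\in I_k,\ t\le t_k.
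\end{equation}

{\bf Proof of (a).} For a non-zero constant we apply Theorem \ref{T1}. By \eqref{sym}, it remains to exclude a super-solution $u\ge0$ which is positive in a ball $B_R$, $\overline B_R\subset\Omega$, and vanishes at some $x^0\in\partial B_R$.

Put $\kappa=2(n-1)/R$ and $M=\kappa(a_k^{3/4}+\sqrt{2m_k})$. Choose $k$ so large that $a_k<u$ on $\partial B_{R/2}$ and $Ma_k<m_k/2$. The function $E(t)=m_k/2+Mt$ exceeds $F$ at $0$ and is less than $F$ at $a_k$. Let $t^*$ be the first positive zero of $E-F$; then $f(t^*)\ge M$. Define $Y$ on $[0,\infty)$ by
$$
Y'=\sqrt{2(E-F)(Y)},\qquad Y(0)=0,
$$
keeping $Y=t^*$ if this value is reached. Then $Y\in C^{1,1}$, $Y<a_k$, $Y'(0)>0$ and $Y''+f(Y)\ge M\ge\kappa Y'$.

For $R/2<r<R$, the function $Y(r-|x|)$ is therefore a sub-solution in $R/2<|x|<r$, and it is less than $u$ on both boundary spheres. It lies strictly below $u$ when $r$ is close to $R/2$. As $r$ increases, a first contact would occur inside the annulus at a positive level, which Theorem \ref{T1} forbids. Hence $u\ge Y(R-|x|)$ for $R/2<|x|<R$. The mean of $u$ over a small ball $B_\rho(x^0)$ is then at least $c\rho$. But $u(x^0)=0$ and $\Delta u\le C$ near $x^0$, so this mean is $O(\rho^2)$, a contradiction.

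{\bf Proof of (b).} We build an ordered pair from infinitely many curved transition layers. Let $P^+(t)=|t|^{3/4}+\sqrt{2m_k}$. Let $P^-(t)=|t|^{3/4}$ if $|t|\notin\bigcup_jI_j$, and $P^-(t)=0$ otherwise. Define
\begin{align*}
E^+(t)&=F(t_k)-(1-d_k)\int_t^{t_k}P^+,&&-a_{k+1}\le t\le t_k,\\
E^-(t)&=F(t_{k+1})+(1+d_k)\int_t^{t_{k+1}}P^-,&&-a_k\le t\le t_{k+1}.
\end{align*}
The integrals of $P^\pm$ over the respective whole intervals equal $s_k(1+O(k^{-3}))$. By \eqref{flank},
$$
E^+(-a_{k+1})\ge m_{k+1}+\tfrac12d_ks_k,\qquad E^-(-a_k)\ge m_k+\tfrac12d_ks_k,
$$
$$
E^-(0)\ge m_{k+1}+\tfrac13s_k,\qquad E^-(t_{k+1})\ge m_{k+2}+\tfrac13s_k.
$$
The function $E^+$ increases, while $E^-$ is non-increasing and constant on $-I_k$. So $E^+-F\ge ck^{-58}$ outside $I_k$, and $E^--F\ge ck^{-58}$ outside $I_{k+1}$. On these two exceptional intervals, \eqref{flank} and $P^+=O(k^{-24})$ bound $E^\pm-F$ below by $ck^{-14}$ times the distance to the right endpoint. Thus $p^\pm=\sqrt{2(E^\pm-F)}$ satisfy
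$$
\int\frac{dt}{p^\pm}=O(k^{-3}),\qquad p^+\le P^+,\qquad P^-\le p^-\le Ck^{-24}.
$$

Let $Y_k^+$ increase from $-a_{k+1}$ to $t_k$ according to $Y'=p^+(Y)$. Let $Y_k^-$ decrease from $t_{k+1}$ to $-a_k$ according to $Y'=-p^-(Y)$. Each transition takes place on an interval $[0,\ell]$ with $\ell=O(k^{-3})$, and there
$$
(Y_k^\pm)''+f(Y_k^\pm)\ge(1\mp d_k)(Y_k^\pm)'.
$$
Extend both functions to $\R$ by constants. These constants are sub-solutions, since $f(t_j)>0$ and $f(-a_j)=0$. The junction is $C^1$ at the upper value and is a convex corner at the lower value.

We first work in the disc $B_{1/4}\subset\R^2$. Put
$$
c_k=8\sum_{j\ge k}d_j,\qquad c_k^+=c_k-2d_k,\qquad c_k^-=c_k-6d_k,\qquad R_k^\pm=1\pm2d_k,
$$
$$
S_k^\pm(x)=Y_k^\pm\big(R_k^\pm-|x-(c_k^\pm+R_k^\pm)e_1|\big).
$$
In the transition layer $\Delta S_k^\pm=(Y_k^\pm)''-\kappa\,(Y_k^\pm)'$ with $\kappa=1\mp2d_k+O(k^{-3})$. Hence $S_k^\pm$ are sub-solutions. In terms of $\xi(x)=x_1-1+\sqrt{1-x_2^2}$, the layer of $S_k^\pm$ lies in $|\xi-c_k^\pm|\le d_k$. For $\xi\le c_k-4d_k$ we have $S_k^+=-a_{k+1}$ and $S_k^-\le t_{k+1}$. For $\xi\ge c_k-4d_k$ we have $S_k^-=-a_k$ and $S_k^+\le t_k$. So $S_k^++S_k^-<0$.

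In the band $c_{k+1}\le\xi\le c_k$ define
$$
(u_1,u_2)=(S_k^+,-S_k^-)\ \mbox{ for even }k,\qquad(u_1,u_2)=(S_k^-,-S_k^+)\ \mbox{ for odd }k,
$$
and put $u_1=u_2=0$ for $\xi\le0$. Near each curve $\xi=c_k$, the definitions from the two sides give the same constants. The functions $u_1,u_2$ are Lipschitz, and they tend to zero together with their gradients as $\xi\to0$. A cut-off in $\xi$ therefore shows that the differential inequalities persist across $\xi=0$. Thus, near the origin, $u_1$ is a sub-solution, $u_2$ is a super-solution, and $u_1<u_2$ exactly where $\xi>0$. For $n>2$ we let them be independent of the remaining variables.

In a small ball centered at $0$, two applications of Lemma \ref{Lins} give true solutions $v,\tilde v$ with $u_1\le v\le\tilde v\le u_2$ and with boundary values $u_1$ and $u_2$. They are different, and both vanish for $\xi\le0$. \hfill$\square$

\subsection{Water waves with integrable vorticity}

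Theorems 2 and 3 of \cite{KK} give bounds for the stream function and the free surface of steady periodic water waves. The vorticity there belongs to $L^p_{\loc}(\R)$ with $p>2$, and \cite{KN} allows $p>1$. The exponent enters the proofs only through the comparison theorem, because the auxiliary one-dimensional problems are treated in \cite[\S3.2]{KK} for locally integrable vorticity. By Theorem \ref{T1}, these proofs apply to vorticities in $L^1_{\loc}(\R)$.

\end{document}
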